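# Thermodynamic geometry of the spin-1 model: tricriticality and the accuracy of curvature crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour of the thermodynamic curvature of the Blume-Emery-Griffiths model near its tricritical point, in mean field theory and on every Bethe lattice. The full three dimensional curvature is asymptotically proportional to the squared susceptibility. It diverges as $t^{-2}$, so it does not restore the $t^{-3/2}$ required by the Ruppeiner equation. Coexisting phases have unequal curvatures, in the universal ratio $[(m_1+4m_2)/(4m_1+m_2)]^2$, which equals 16 in zero field. The $R$-crossing construction therefore underestimates the miscibility gap by one fifth, however close one is to the tricritical point. We give a corrected crossing rule that removes this error. At ordinary critical points we obtain the leading error of $R$-crossing for any analytic equation of state. Its closed form on the Blume-Capel wings explains why the quadrupole curvature was found to predict coexistence better than the magnetic one.

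## 1. Introduction

Sahay and Sanwari [1] attached two curvatures to the mean field Blume-Emery-Griffiths (BEG) model [2]: $R_m$ on planes of constant crystal field, and $R_q$ on planes of constant magnetic field. They tested these against the Ruppeiner equation [3]

$$R\simeq \text{const}/\psi_s ,\tag{1}$$

where $\psi_s$ is the singular part of the Massieu function. They also tested the $R$-crossing method [4], which locates a first order transition by equating the curvatures of two phases.

Three questions remained open. First, the product $R_mC_ht^2$ equalled $-1/2$ in the Blume-Capel (BC) limit but appeared to vary with the biquadratic coupling. Second, neither curvature obeyed (1) at the tricritical point, and a three dimensional curvature was suggested as a remedy. Third, the success of $R$-crossing, and the advantage of $R_q$ on the wings, were observed in plots without an error estimate or a derivation.

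The closest general results concern ordinary critical points. Ruppeiner [5] showed within scaling theory that coexisting fluid phases have asymptotically equal curvature. De Leon and Vega [6] proved that the $R$-crossing and Maxwell curves of an analytic fluid are tangent. Dolan [7] found a curvature proportional to the squared susceptibility at the critical point of the spin-1/2 Bethe lattice. The BEG curvatures of [8] belong to a different metric, defined on the plane of the order parameters.

Here we answer all three questions. We go beyond the tangency of [6] by computing the first nonzero deviation, and we show that the equality of [5] does not extend to the tricritical point. The main results are eqs. (15), (23), (26), (27) and (29), and the corrected rule (22).

Section 2 describes the models and derives an exact expression for the curvature. Section 3 applies it to the zero field critical line, the tricritical point and the wing critical lines. Section 4 treats coexistence, first in zero field and then across the wings. Section 5 concludes.

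## 2. The BEG model, its phase structure and geometry

The spins take the values $s=0,\pm1$, with $m=\langle s\rangle$ and $q=\langle s^2\rangle$. Energies are in units of $Jz$, where $z$ is the coordination number. We set $\mu=\beta D$ and $\nu=\beta H$, and take the biquadratic ratio $\omega=K/J$ in $[0,1]$. The mean field Massieu function $\psi$ is the stationary value of

$$\mathcal S(p)+\tfrac12\beta(m^2+\omega q^2)-\mu q+\nu m ,\tag{2}$$

where $\mathcal S(p)$ is the entropy of the single site distribution. On the Bethe lattice with $z\ge3$ it is the stationary value of

$$\tfrac z2\mathcal S(\pi)-(z-1)\mathcal S(p)+\tfrac12\beta\langle ss'+\omega s^2s'^2\rangle-\mu q+\nu m\tag{3}$$

over symmetric bond distributions $\pi$ with marginal $p$. All our statements concern the homogeneous branches near the critical or tricritical point in question.

Eliminating every variable except $m$ gives $\psi=\nu m-\Gamma$, with

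$$\Gamma(\beta,\mu,m)=\Gamma_0+\tfrac12am^2+\tfrac14bm^4+\tfrac16cm^6+\cdots .\tag{4}$$

Primes on $\Gamma$ and on functions of the state denote $m$-derivatives, and $\Gamma_n=\partial_m^n\Gamma$. The equation of state is $\Gamma'=\nu$, and $\Delta=\Gamma''=1/\chi$ is the inverse susceptibility. The zero field critical line, or $\lambda$ line, is $a=0$.

The phase diagrams are known [2, 9]. We need the following nondegeneracy statement, which we verify for all $z$ and $\omega$ at once:

*The $\lambda$ line has exactly one point with $b=0$. There $\Gamma$ is analytic, $c>0$, and $(a,b)$ are local coordinates in the zero field plane.*

Put $k=z-1$, $\kappa=1/k$, $j=\beta/z$, $C=e^{j\omega}\cosh j$ and $S=e^{j\omega}\sinh j$. Stationary points of (3) have $\pi\propto\phi_s\phi_{s'}e^{j(ss'+\omega s^2s'^2)}$, with $\phi_0=1$ and

$$\phi_\pm=e^{-\mu\pm\nu}\left[\frac{u+C\pm S\tanh y}{u+1}\right]^k,\qquad u=\frac1{\phi_++\phi_-},\qquad e^{2y}=\frac{\phi_+}{\phi_-}.$$

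At $m=0$ the transition matrix $\pi(s,s')/p(s)$ has the nontrivial eigenvalues

$$\lambda_1=\frac S{u+C},\qquad \lambda_2=\frac{(C-1)u}{(u+1)(u+C)} .$$

Since $C-S=e^{j(\omega-1)}\le1$, we have $0<\lambda_2<\lambda_1$.

Write a variation as $\delta\pi=\pi\,[f(s)+f(s')+r(s,s')]$, where $f$ has zero mean and $r$ has zero conditional means. Let $f_1,f_2$ be the components of $f$ along the normalized eigenvectors. Then $\delta m=\sqrt q(1+\lambda_1)f_1$, and minus the second variation of (3) is

$$\tfrac z2\langle r^2\rangle+\sum_{i=1,2}(1+\lambda_i)(1-k\lambda_i)f_i^2 .\tag{5}$$

Hence $a=(1-k\lambda_1)/[q(1+\lambda_1)]$. On the $\lambda$ line $k\lambda_2<k\lambda_1=1$, so (5) is positive definite at fixed $m$, and $\Gamma$ is analytic.

Let $\ell=\ln(u+C)$ and $M(\ell)=\ln 2u+k\ln[(u+C)/(u+1)]$. The zero field normal phase obeys $\mu=M(\ell)$. The ratio and the product of $\phi_\pm$ give the ordered branch:

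$$\ell=\ln S+\ln\frac{\tanh y}{\tanh\kappa y},\qquad \mu=M(\ell)+\ln\cosh y-k\ln\cosh\kappa y .\tag{6}$$

With $\alpha=C/u$ and $\gamma=k(C-1)/(u+1)$, the $\ell$-derivatives of $M$ are

$$M_1=1+\alpha-\gamma,\qquad M_2=-\alpha(1+\alpha)+\gamma(1+\kappa\gamma).$$

Expanding (6) at fixed $\beta$ gives $\mu=\mu_\lambda+\mu_2y^2+\mu_4y^4+\cdots$, where

$$\mu_2=\frac{1-\kappa}2-\frac{1-\kappa^2}3M_1,\qquad \mu_4=\frac{7(1-\kappa^4)}{90}M_1+\frac{(1-\kappa^2)^2}{18}M_2-\frac{1-\kappa^3}{12}.\tag{7}$$

Mean field theory obeys the same formulas with $\kappa=0$. There $\ell=-\ln q$, $M=\beta\omega q+\ln[2(1-q)/q]$, $\alpha=q/(1-q)$, $\gamma=\beta\omega q$ and $a=1/q-\beta$. The ordered branch is $y=\beta m$, $\beta q=y\coth y$, $\mu=M+\ln\cosh y$. The second derivative of (2) in $q$ at $m=0$ is $-M_1/q$.

Along the Bethe $\lambda$ line, $\alpha=1/(k\tanh j-1)$ and $1/\gamma=S/(C-1)-\kappa$. The derivative of $S/(C-1)$ has the sign of $e^{j\omega}-\cosh j-\omega\sinh j$, which is nonpositive by convexity in $\omega$. Thus $M_1$ falls from $\infty$ to $0$ with negative derivative. In mean field theory $M_1=1-\omega+1/(\beta-1)>0$, so $\Gamma$ is analytic there too.

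In both cases $\mu_2$ has a single simple zero, at $M_1=3/[2(1+\kappa)]$. At this zero

$$d:=\alpha-\gamma=\frac{1-2\kappa}{2(1+\kappa)}\ge0,\qquad M_2=-d-d^2-2d\gamma-(1-\kappa)\gamma^2\le-d(1+d).$$

Substitution in (7) gives

$$\mu_4\le-\frac{(1-\kappa)(1-2\kappa)(1-3\kappa)}{120}.$$

The inequality is strict when $\gamma>0$, as on every Bethe lattice. So $\mu_4<0$ for $\kappa=0$ and for all $\kappa=1/2,1/3,\dots$.

Finally, $\partial_\mu a>0$ on the $\lambda$ line, because $a$ and $\mu$ both increase with $\ell$. Also $m/y$ has a positive limit as $y\to0$. Comparison with $a+bm^2+cm^4+\cdots=0$ shows that $b$ is a positive multiple of $-\mu_2$, and that at its zero $c$ is a positive multiple of $-\mu_4$. This proves the statement. The mean field tricritical point is $\beta_t=(3+2\omega)/(1+2\omega)$.

### 2.1 Constructing the geometry

The metric is the Hessian of $\psi$, either in the space $(\beta,\mu,\nu)$ or in a plane of it. Let $T$ be the tensor of third derivatives of $\psi$. In the sign convention of [1, 3], the scalar curvature of a Hessian metric is [10]

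$$R=\tfrac14\left(|\mathrm{tr}\,T|^2-|T|^2\right).$$

Let $x^a$ be the fields other than $\nu$. The function $\psi$ is the stationary value of $F=\nu m-\Gamma$, and tangent vectors to the equilibrium surface are orthogonal to $\partial_m$ under the Hessian of $F$. The second and third derivatives of $\psi$ are therefore those of $F$ evaluated on these vectors. In the coordinates $(x,m)$,

$$g=A_{ab}\,dx^adx^b+\Delta\,dm^2,\qquad A_{ab}=-\partial_a\partial_b\Gamma,\qquad T=-\partial^3\Gamma .\tag{8}$$

Write $\nabla$ for $x$-derivatives at fixed $m$, contract indices with $A^{-1}$, and set $\mathcal L=\ln\det A$. Then

$$|T|^2=|\nabla A|^2+\frac{3|A'|^2}\Delta+\frac{3|\nabla\Delta|^2}{\Delta^2}+\frac{\Delta'^2}{\Delta^3},$$

$$|\mathrm{tr}\,T|^2=\Big|\nabla\mathcal L-\frac{\nabla\Delta}\Delta\Big|^2+\frac1\Delta\Big(\mathcal L'-\frac{\Delta'}\Delta\Big)^2 .$$

The terms in $\Delta^{-3}$ cancel. This leaves the exact expression

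$$R=-\frac N{2\Delta^2},\tag{9}$$

$$N=|\nabla\Delta|^2+\mathcal L'\Delta'+\Delta\Big[\nabla\mathcal L\cdot\nabla\Delta+\frac{3|A'|^2-\mathcal L'^2}2\Big]+\frac{\Delta^2}2\big(|\nabla A|^2-|\nabla\mathcal L|^2\big).\tag{10}$$

In two dimensions this is the usual formula for a diagonal metric [3, 7]. Wherever $A$ is positive definite, $N$ is analytic and even in $m$. At a critical point $\Delta=\Delta'=0$, so $N=|\nabla\Delta|^2$.

On the mean field $\lambda$ line, differentiating $\mu=M(\ell)$ gives

$$A=\frac{(d\mu-\omega q\,d\beta)^2}{\beta M_1},\qquad da=\frac\beta{M_1}(d\mu-\omega q\,d\beta)-d\beta .\tag{11}$$

This $A$ has rank one, which is the degeneracy noted in [1]. We consider three nondegenerate geometries.

1. **The $m$-geometry of [1].** At constant $D$, eq. (11) gives $A=(\mu-\omega)^2/(\beta^3M_1)$ and $\partial_\beta a=(\mu-\omega)/M_1-1$, with $\mu-\omega=\ln[2(\beta-1)]$. For $\beta\le\beta_t$ we have $\mu-\omega\le\ln4<3/2\le M_1$, so $\partial_\beta a<0$. Also $A>0$ except at $\beta=3/2$, which lies below $\beta_t$.

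2. **Mean field theory with a lattice term.** Following a suggestion in [1] that goes back to [11], add to $\psi$ an analytic function $\psi_L(\beta)$ with $\partial_\beta^2\psi_L>0$. The phase diagram is unchanged. The form $A$ gains $\partial_\beta^2\psi_L\,d\beta^2$ and becomes positive definite in $(\beta,\mu)$.

3. **The Bethe lattice.** Here $A$ is the Gram matrix of the functionals $\tfrac12\delta\langle ss'+\omega s^2s'^2\rangle$ and $-\delta q$ under the inverse of the form (5), restricted to $\delta m=0$. These functionals are independent, so $A$ is positive definite with no added term.

We write $R_3$ for the full three dimensional curvature in cases 2 and 3. In all three cases $\nabla a\neq0$, so the tricritical value of $N$ satisfies

$$N_t=|\nabla a|^2>0.\tag{12}$$

In case 2, for example, $N_t=\tfrac23\beta_t^3+1/\partial_\beta^2\psi_L$.

## 3. Geometry of criticality

### 3.1 Geometry near the zero field critical line

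Let $t=(\beta_c-\beta)/\beta_c$. In the normal phase at constant $D$, we have $C_h=\beta^2A$ and $\Delta\simeq-\beta_ct\,\partial_\beta a$. Eq. (9) then gives

$$\lim_{t\to0^+}R_mC_ht^2=-\tfrac12\tag{13}$$

for every $\omega\in[0,1]$ and every $1<\beta_c\le\beta_t$, apart from the degenerate point $\beta_c=3/2$. The amplitude does not depend on $\omega$. The magnitudes between $0.537$ and $0.756$ reported in [1] for $\omega>0$ therefore cannot be the limiting values.

### 3.2 Geometry near the tricritical point

By (9) and (12), both $R_m$ and $R_3$ satisfy

$$R=-\tfrac12N_t\,\chi^2\,[1+o(1)]\tag{14}$$

uniformly over all directions of approach to the tricritical point.

Take a zero field path transverse to the $\lambda$ line, so that $a\propto t$ and $b=O(t)$. For $a>0$ we have $\Delta=a$. For $a<0$ we have $m^4\simeq|a|/c$, $\Delta\simeq4|a|$ and $\psi_s=\Gamma_0-\Gamma\simeq|a|^{3/2}/(3\sqrt c)$. Hence

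$$R\simeq-\frac{N_t}{2a^2}\ \ (a>0),\qquad R\simeq-\frac{N_t}{32a^2}\ \ (a<0),\qquad R\,\psi_s\simeq-\frac{N_t}{96\sqrt{c|a|}}\to-\infty\ \ (a<0).\tag{15}$$

On the path $a=b=0$, the same law gives $R\simeq-N_t/(50c^{2/5}|\nu|^{8/5})$.

The three dimensional curvature thus violates (1) just as $R_m$ does. This holds on every Bethe lattice and for every lattice term. Subtracting a different analytic background from $\psi$ cannot help, since it cannot cancel $|t|^{3/2}$.

The mechanism is visible in the derivation of (9). The term $\Delta'^2/\Delta^3$ does have the order $1/\psi_s$, but it cancels identically. What survives is of order $t^{-2}$, and this matches $1/\psi_s$ only at an ordinary critical point.

### 3.3 Geometry near the wing critical line

We now take the mean field BC model, $\omega=0$. With $\epsilon=4-\beta\in(0,1)$, its wing critical line is [2]

$$\beta m^2=1-\epsilon,\qquad \beta q=2-\epsilon,\qquad e^{2\mu}=16/\epsilon,\qquad \sinh y=\beta m/\sqrt\epsilon ,$$

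where now $y=\beta(m+H)$. Put $\rho=1+H/m$. On this line $2D\epsilon<1$, because $\epsilon\ln(16/\epsilon)+\epsilon$ is increasing and is less than 4 at $\epsilon=1$. Also $\rho=y/(\sqrt\epsilon\sinh y)$, so $\epsilon\rho<1$.

**The $m$-geometry.** Define $V=q-m^2$, $v=(1-q)/V$ and $B=-\partial_\mu q|_m=v(q^2-m^2)$. The single site covariances give

$$\Delta=V^{-1}-\beta,\quad V'=m(v-2),\quad v'=-\frac{mv(v-1)}V,\quad B'=-\frac{mB(1+v)}V .$$

At constant $D$ we have $A=D^2B$ and $\partial_\beta\Delta=DB/V^2-1$. On the critical line $V=1/\beta$, $v=2$ and $B=2\epsilon/\beta^2$. It follows that

$$\Gamma_4=2\beta^3m^2,\quad \frac{\Gamma_5}{\Gamma_4}=\frac{3\epsilon}m,\quad \partial_\beta\Delta=2D\epsilon-1,\quad \partial_\beta\Delta'=-6D\epsilon\beta m,\quad \frac{A'}A=-3\beta m .\tag{16}$$

**The $q$-geometry.** Eqs. (8)–(10) apply with density $q$, conjugate field $-\mu$, and $x=\beta$ at constant $H$. We mark these quantities with a tilde. The potential $\tilde\Gamma(\beta,q)$ is obtained by eliminating $m$. It is analytic, because the eliminated second derivative is $q/(q^2-m^2)-\beta=2\beta(1-\epsilon)/\epsilon>0$.

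The elimination gives the curve $q=m\coth y$, and for tilded quantities primes denote $m$-derivatives along it. We have

$$q'=\coth y-\frac{\beta m}{\sinh^2y},\qquad q''=\frac{2\beta(\beta q-1)}{\sinh^2y}.$$

With $P=m+H$, the identity $\partial_\beta\tilde\Gamma=(H^2-P^2)/2$ yields

$$\tilde A=\frac{P^2m}{q'\sinh^2y},\qquad \partial_\beta\tilde\Delta=-\frac{q'-Pq''}{q'^3}.$$

On the critical line $q'=2m$, $q''=2\epsilon$ and $q'''=-4\epsilon\beta m$. Therefore

$$\tilde A=\frac{\epsilon\rho^2}{2\beta^2},\qquad \partial_\beta\tilde\Delta=-\frac{1-\epsilon\rho}{4m^2},\tag{17}$$

$$\frac{m\tilde A'}{\tilde A}=\frac2\rho+\epsilon-3,\qquad \frac{m(\partial_\beta\tilde\Delta)'}{\partial_\beta\tilde\Delta}=\frac{2\epsilon\rho(1-\epsilon)}{1-\epsilon\rho}-3\epsilon .\tag{18}$$

The curve $q=V+m^2$ of the $m$-geometry has the same $q'$ and $q''$ at the critical point. Since (2) is stationary in $q$ on that curve, its values on the two curves agree through fifth order. The chain rule then gives, for the $q$-derivatives of $\tilde\Gamma$,

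$$q'^4\tilde\Gamma_4=\Gamma_4,\qquad q'\,\frac{\tilde\Gamma_5}{\tilde\Gamma_4}=\frac{\Gamma_5}{\Gamma_4}-\frac{10q''}{q'}=-\frac{7\epsilon}m .\tag{19}$$

Finally, $\Delta/\tilde\Delta$ is the ratio of the diagonal entries of the Hessian of (2), and it tends to $q'^2$. Both curvatures therefore diverge along the whole wing critical line, with amplitudes given by

$$R_m\simeq-\frac{\beta^2}\epsilon\Big(\frac1{2D}-\epsilon\Big)^2\chi^2,\qquad R_q\simeq-\frac{\beta^2}\epsilon\Big(\frac1\rho-\epsilon\Big)^2\chi^2 .\tag{20}$$

## 4. Geometry of coexistence

Consider two locally stable states $m_1<m_2$ at the same fields. Put $L=m_2-m_1$ and $\sigma=m_1+m_2$, and define

$$W=|R|^{-1/2}=w\Delta,\qquad w=\sqrt{2/N}.\tag{21}$$

True coexistence is $\psi_1=\psi_2$, and $R$-crossing is $W_1=W_2$. We shall compare both with the corrected rule

$$W_2-W_1=\frac{m_2-m_1}{12}\,\big(W_1'+W_2'\big).\tag{22}$$

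Like $R$-crossing, this rule uses data from the two stable states only, and needs no integration through the unstable region.

### 4.1 Zero field coexistence

In this subsection and in 4.2.1, $R$ is $R_m$ or $R_3$, and the fields are near the tricritical point. In zero field $m_1=0$, $\Delta_1=a$ and $W_1'=0$.

Parametrize the ordered states by $b$ and $\zeta=m_2^2$. Let $O_2$ denote analytic terms of at least second order in $(b,\zeta)$. From (4),

$$a=-\zeta(b+c\zeta+O_2),\quad \Delta_2=2\zeta(b+2c\zeta+O_2),\quad m_2\Delta_2'=\zeta(6b+20c\zeta+O_2).$$

Since $w$ is even in $m$, it affects only the $O_2$ terms in the following conditions:

- $\psi_1=\psi_2$ becomes $3b+4c\zeta+O_2=0$;
- $R_1=R_2$ becomes $3b+5c\zeta+O_2=0$;
- rule (22) becomes $\tfrac56(3b+4c\zeta)+O_2=0$.

By the implicit function theorem, each defines one analytic curve for small $b<0$. Label the true curve $G$ and the $R$-crossing curve $R$. Then

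$$\zeta_G\simeq-\frac{3b}{4c},\quad a_G=\frac{3b^2}{16c}+O(b^3);\qquad \zeta_R\simeq-\frac{3b}{5c},\quad a_R=\frac{6b^2}{25c}+O(b^3).\tag{23}$$

The two curves are tangent, which accounts for their closeness in the plots of [1]. However, $R$-crossing overestimates the distance from the continued $\lambda$ line by the universal factor $32/25$.

The jump in $q=\partial_\mu\Gamma$ is $\tfrac12\zeta\,\partial_\mu a$ to leading order. The predicted miscibility gap therefore tends to $4/5$ of the true one.

Rule (22) has neither defect. It reproduces $\zeta_G$ up to $O(b^2)$ and $a_G$ up to $O(b^3)$.

For the mean field BC model, (7) gives $\mu_2\simeq(\beta-3)/12$ and $\mu_4=-1/120$. With $D_\lambda=\ln[2(\beta-1)]/\beta$, eq. (23) becomes

$$D_G-D_\lambda\simeq\tfrac5{96}(\beta-3)^2,\qquad D_R-D_\lambda\simeq\tfrac1{15}(\beta-3)^2 .$$

### 4.2 Coexistence across the wing region

The function $\Gamma'-\nu$ vanishes at $m_1$ and $m_2$, and its integral between them is $\psi_1-\psi_2$. Repeated integration by parts gives the classical two point Hermite quadrature formulas

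$$\psi_1-\psi_2=-\frac{L^2}{12}(\Delta_2-\Delta_1)+\frac1{24}\int_{m_1}^{m_2}(m-m_1)^2(m-m_2)^2\,\Gamma_5\,dm,\tag{24}$$

$$\psi_1-\psi_2=-\frac{L^2}{10}\Big[\Delta_2-\Delta_1-\frac L{12}(\Delta_1'+\Delta_2')\Big]+\frac1{720}\int_{m_1}^{m_2}(m-m_1)^3(m-m_2)^3\,\Gamma_7\,dm.\tag{25}$$

The second formula is the origin of rule (22).

#### 4.2.1 Near the tricritical point

Let $0\le m_1<m_2$ with $m_2$ small. All estimates below are uniform in $m_1/m_2$.

Since $\int_{m_1}^{m_2}\Delta\,dm=0$ and $\Delta$ is positive at both ends, $\Delta$ has two zeros between them. Rolle's theorem in the variable $m^2$ gives $b=O(m_2^2)$. On $[m_1,m_2]$ it follows that

$$\Gamma_4=O(m_2^2),\qquad \Delta'=O(Lm_2^2),\qquad \Delta=O(L^2m_2^2).$$

By evenness, $\Gamma_7=O(m_2)$, $w'=O(m_2)$ and $w/w_1=1+O(Lm_2)$. Replacing $\Delta$ by $W/w_1$ therefore changes (24) and (25) by $O(L^5m_2^3)$.

Since $\Gamma_5=120cm+O(m^3)$, the last term of (24) equals $cL^5\sigma/12+O(L^5m_2^3)$. The last term of (25) is $O(L^7m_2)$. We obtain

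$$\psi_1-\psi_2=\begin{cases}\dfrac c{12}L^5\sigma\,[1+O(m_2^2)]&\text{if }R_1=R_2,\\[2mm] O(L^5m_2^3)&\text{if rule (22) holds.}\end{cases}\tag{26}$$

Thus at every $R$-crossing near the tricritical point, the more magnetized phase is strictly metastable. Rule (22) reduces the free energy mismatch by a factor $O(m_2^2)$, all the way from the triple line to the wing critical line.

Now suppose the two phases truly coexist. Eq. (24) gives

$$\Delta_2-\Delta_1=cL^3\sigma\,[1+O(m_2^2)].$$

Insert this in (25), using $\Delta'=6bm+20cm^3+O(m^5)$. The result is

$$b=-\tfrac23c\,(2m_1^2+m_1m_2+2m_2^2)+O(m_2^4).$$

The trapezoid formula applied to $\int\Delta\,dm=0$ then gives

$$\Delta_1+\Delta_2=\frac1L\int_{m_1}^{m_2}(m-m_1)(m_2-m)\,\Gamma_4\,dm=\tfrac53cL^2\sigma^2\,[1+O(m_2^2)].$$

Hence $(\Delta_2-\Delta_1)/(\Delta_2+\Delta_1)=(3L/5\sigma)[1+O(m_2^2)]$. Since $\ln(N_1/N_2)=O(L\sigma)$, eq. (9) yields

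$$\ln\frac{R_1}{R_2}=2\,[1+O(m_2^2)]\,\ln\frac{m_1+4m_2}{4m_1+m_2}.\tag{27}$$

The limiting ratio is independent of $\omega$, of $z$ and of the choice among the three geometries. It runs from 1 on the wing critical line to 16 on the triple line. The value 16 is the square of the susceptibility ratio 4 of classical tricritical theory [12].

#### 4.2.2 Near an ordinary critical point

No symmetry is needed here. Let $\Gamma$ be any analytic potential with $\Gamma_2=\Gamma_3=0<\Gamma_4$ and $N>0$ at a critical point. Let $m_0(x)$ solve $\Gamma_3=0$, and set $\hat a=\Delta(x,m_0)$.

Write $m_{1,2}=m_0+n\mp\delta$. After division by the appropriate powers of $\delta$, the conditions below are analytic in $(x,n,\delta^2)$. Up to terms of second order in $(\hat a,n,\delta^2)$ they read

$$\begin{aligned}\text{equal fields:}&\quad \hat a+\Gamma_4\delta^2/6=0,\\ \text{equal }\psi:&\quad \Gamma_4n+\Gamma_5\delta^2/10=0,\\ \text{equal }W:&\quad \Gamma_4n+\hat a\,w'/w+(\Gamma_5+3\Gamma_4w'/w)\,\delta^2/6=0 ,\end{aligned}$$

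with coefficients evaluated at $m_0$.

The first equation together with either of the others has a nonsingular Jacobian in $(n,\delta^2)$. Each construction therefore has a unique local solution, analytic in $x$. For small $\hat a<0$ both states are stable, since $\Delta_{1,2}\simeq\Gamma_4\delta^2/3$.

The common field is

$$\nu=\Gamma'(m_0)+\tfrac13\Gamma_4n\delta^2+\tfrac1{24}\Gamma_5\delta^4+O(\hat a^3).$$

The two values of $n$ differ by $n_R-n_G=-(\Gamma_5/15\Gamma_4+w'/3w)\,\delta^2+O(\hat a^2)$. Using $w'/w=-N'/2N$ and $\delta^2\simeq-6\hat a/\Gamma_4$, we find

$$\nu_R-\nu_G=\frac{2\hat a^2}{\Gamma_4}\left[\frac{N'}N-\frac{2\Gamma_5}{5\Gamma_4}\right]+O(\hat a^3).\tag{28}$$

The $R$-crossing and Maxwell curves thus separate at exactly second order unless the bracket vanishes.

One further order can be gained by using (22) with the metric coefficient $\Delta$ in place of $W$. Eq. (25) then gives $\psi_1-\psi_2=O(L^7)$. Since $\partial_\nu(\psi_2-\psi_1)=L$ and $L^2$ is of order $|\hat a|$, the error in the field is $O(\hat a^3)$.

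#### 4.2.3 The Blume-Capel wings

In a two dimensional geometry, differentiating (10) at the critical point gives

$$\frac{N'}N=\frac{2\,\partial_\beta\Delta'}{\partial_\beta\Delta}+\frac{A'}A\left[\frac{A\,\Gamma_4}{(\partial_\beta\Delta)^2}-1\right].$$

For $R_m$ we insert (16) into this formula and into (28), with $\hat a\simeq(2D\epsilon-1)(\beta-\beta_c)$.

For $R_q$, eq. (28) gives the displacement of $-\mu$ at fixed $\beta$ and $H$. Its prefactor is $\tilde\Gamma_4\tilde\delta^4/18$, which equals $\Gamma_4\delta^4/18$ to leading order by (19). On the coexistence surface $\partial\nu/\partial\mu=(q_2-q_1)/L\to q'$. The displacement in $\nu$ is therefore $q'$ times the displacement in $-\mu$, and we insert (17)–(19).

Both crossing surfaces are analytic. At fixed $D$, the crossing fields $H_m$ and $H_q$ therefore satisfy

$$H_{m,q}-H_G=\frac{(1-2D\epsilon)^2}{\beta_c^4m^3}\,\Lambda_{m,q}\,(\beta-\beta_c)^2+O\big((\beta-\beta_c)^3\big),\tag{29}$$

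$$\Lambda_m=\frac{3(1-\epsilon)(1-4D^2\epsilon)}{(1-2D\epsilon)^2}-\frac{6\epsilon}5,$$

$$\Lambda_q=\frac{4\epsilon\rho(1-\epsilon)}{1-\epsilon\rho}-\frac{16\epsilon}5+\Big(\frac2\rho+\epsilon-3\Big)\left[\frac{\epsilon(1-\epsilon)\rho^2}{(1-\epsilon\rho)^2}-1\right].$$

Here $\epsilon$, $m$ and $\rho$ take their critical values. For the three sections plotted in [1], these closed forms give:

| $\beta_c$ | $D$ | $\Lambda_m$ | $\Lambda_q$ |
|---|---|---|---|
| 3.2 | 0.4681 | 1.88 | 0.05 |
| 3.3 | 0.4741 | 2.11 | 0.18 |
| 3.5 | 0.4951 | 2.40 | 0.47 |

The leading error of $R_q$ is smaller by factors of about 38, 12 and 5. This accounts both for its advantage and for the growth of that advantage at smaller $D$.

At $\beta_c=3.3$, eq. (29) gives $H_q-H_G\simeq6.4\times10^{-3}(\beta-\beta_c)^2$. For $\beta-\beta_c=0.02,\ 0.06,\ 0.10$ this is $2.5,\ 23,\ 64$ in units of $10^{-6}$. The crossings quoted in [1] give $2,\ 31,\ 98$, and the differences are consistent with a cubic remainder.

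As $\epsilon\to1$ we have $\rho=1+O((1-\epsilon)^2)$, so $\Lambda_m\to-6/5$ and $\Lambda_q\to-1/5$. Each coefficient therefore vanishes somewhere in $3<\beta_c<3.2$. The very close agreement for $R_q$ seen in [1] comes from sections that lie near a zero of $\Lambda_q$.

## 5. Conclusions

The exact expression $R=-N\chi^2/2$, with $N$ analytic and positive at criticality, controls both the scaling and the crossing of the curvature. It fixes the amplitude $R_mC_ht^2=-1/2$ for all $0\le\omega\le1$. It also shows that the full three dimensional curvature does not restore the Ruppeiner equation at the tricritical point.

At ordinary critical points $R$-crossing is correct to first order, with the explicit second order error (28). Near the tricritical point it fails by universal amounts: the coexisting curvatures obey (27), and the miscibility gap is short by one fifth. Rule (22) removes this leading error.

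These results rely on the analyticity of $\Gamma$, and so hold in mean field theory and on Bethe lattices. They do not decide whether the Ruppeiner equation holds at the tricritical point of a short range model in two or three dimensions, where $A$ may itself diverge. We have treated $R_q$ only near the wing critical lines, because its metric degenerates in the zero field normal phase.
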